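\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\one{\mathbf 1}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Optimal bounds for the density in Artin's conjecture]{Optimal bounds for the density\\ in Artin's conjecture over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive root, Artin's conjecture, entanglement, uncertainty principle}
\subjclass[2010]{11A07, 11R45, 20K01}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated torsion-free subgroup of the multiplicative group of a number field $K$, with non-zero Artin density $\dens(G)$. Perucca and Shparlinski bounded the ratio of $\dens(G)$ to its Artin constant in terms of the primes that ramify in the largest abelian subfield of $K$. We determine the best possible constant in their lower bound, for every set of primes and every rank. We also bound the ratio in terms of the degree alone. For degree at most $n$ we find its maximum exactly, and it has order $\log\log n$. We find its infimum up to a factor $10$, and it is $2^{-(1+o(1))\log n/\log\log n}$. The infimum is found exactly for cyclic $G$ and fields with no non-trivial root of unity of odd order.
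\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $G\subset K^\times$ be a finitely generated torsion-free group of rank $r\ge1$. Artin's conjecture predicts the density $\dens(G)$ of the primes of $K$ modulo which $G$ generates the multiplicative group of the residue field. It follows from the Generalised Riemann Hypothesis (GRH) by work of Hooley~\cite{Hooley}, Cooke and Weinberger~\cite{CW} and Lenstra~\cite{Lenstra}; see Moree's survey~\cite{Moree} for the history. If the conditions imposed by the various primes $\ell$ were generic and independent, the density would be the Artin constant
$$
A_{\mathcal R}=\prod_\ell a_\ell,\qquad a_\ell=1-\frac1{\ell^{r_\ell}(\ell-1)},\qquad r_\ell=\dim_{\mathbb F_\ell}G/(G\cap K^{\times\ell}).
$$
We always suppose that $\dens(G)\ne0$, and we study the ratio $\rho(G)=\dens(G)/A_{\mathcal R}$.

Perucca and Shparlinski~\cite{PS} found the optimal bounds $2/3\le\rho(G)\le2$ for $K=\Q$ and $r=1$. In general, let $B$ be the product of $2$ and the odd primes that ramify in the largest abelian subfield $K_0$ of $K$. Their main result~\cite[Theorems~5.1 and~5.2]{PS} is
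$$
0<c_B\le\rho(G)\le2\prod_{\ell\mid B,\ \ell\ge3}\frac{\ell-1}{\ell-2},
$$
where the constant $c_B$ given by the proof is at most $1/(B\varphi(B))$. Later, Chan~\cite{Chan} gave uniform bounds for quadratic fields, and Perucca~\cite{Perucca} gave a closed formula for the density in rank one.

Our first result, Theorem~\ref{thm:B}, gives the \emph{exact minimum} of $\rho(G)$ for every $B$ and every $r$. It equals
$$
\theta(B,r)\prod_{\ell\mid B,\ \ell\ge5}\frac{\ell-1}{2(\ell-2)},
$$
for an explicit rational number $\theta(B,r)$ between $1/4$ and $4/5$. In particular, the best constant $c_B$ is $B^{-o(1)}$.

Our second result removes the dependence on ramification. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, if $[K_0:\Q]\le n$, and so in particular if $[K:\Q]\le n$, then
$$
\frac{F(2n)}{10}\le\rho(G)\le C(n).
$$
The functions $F$ and $C$ are explicit, and as $n\to\infty$ they satisfy
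$$
F(2n)=2^{-(1+o(1))\log n/\log\log n},\qquad C(n)\asymp\log\log n .
$$
For every $n$, both $F(2n)$ and $C(n)$ occur as values of $\rho(G)$ over fields of degree at most $n$. So the upper bound is optimal, and the lower bound is optimal up to the factor $10$. That factor can be dropped if $r=1$ and $K$ has no non-trivial root of unity of odd order, for instance if $K$ has a real place. The first values are
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
F(2n)&2/3&8/15&2/5&2/5&10/27&8/25\\
C(n)&2&8/3&8/3&16/5&16/5&16/5
\end{array}
$$
For $r=1$ and fields of degree at most $2$, the cases studied in~\cite{PS,Chan}, we claim no novelty. We do not determine the exact infimum in terms of the degree in higher rank, or when roots of unity of odd order are allowed. Example~\ref{ex} shows that it can then be smaller than $F(2n)$.

Both lower bounds come from estimating the complement of a union of cosets in a finite abelian group, knowing only that it is not empty. For Theorem~\ref{thm:B} we combine a covering theorem of Lettl and Sun~\cite{LS} with character averages in the manner of Lenstra, Moree and Stevenhagen~\cite{LMS}. For Theorem~\ref{thm:lower} we prove Proposition~\ref{prop:key}, an analogue for abelian groups of the Alon--F\"uredi bound~\cite{AF}. It rests on Meshulam's uncertainty inequality~\cite{Meshulam}, and its induction along fibres is modelled on those two papers.

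\section{Setup}

\subsection{Notation}
The letters $\ell$ and $q$ denote primes, and $\zeta_\ell$ is a primitive $\ell$-th root of unity. Let $Q$ be the product of the primes $q$ with $\zeta_q\in K$, so that $2\mid Q\mid B$. Put $K_\ell=K(\zeta_\ell,\sqrt[\ell]G)$.

We \emph{define} $\dens(G)$ as the Haar measure of the set of $\sigma\in\Gal(\overline K/K)$ that are non-trivial on every $K_\ell$. Under GRH this is the density of primes considered above~\cite{Lenstra}. \emph{With this definition all our results are unconditional.} Since $\dens(G)\neq0$, we have $r_q\ge1$ for $q\mid Q$. As $r_\ell=r$ for almost all $\ell$, it follows that $A_{\mathcal R}>0$. We set
$$
b_j=\frac{2^{j-1}}{2^j-1}\quad(j\ge1),\qquad \phi_3=\frac45,\qquad \phi_\ell=\frac{\ell-1}{2(\ell-2)}\quad(\ell\ge5).
$$
The numbers $b_j$ decrease from $1$ to $1/2$, and $1/2<\phi_\ell\le2/3$ for $\ell\ge5$.

\subsection{The ratio as an average}
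Let $P$ be a finite set of primes containing those that divide $30B$, and let $P'=\{\ell\in P:\ell\nmid Q\}$. Let $\rho_P$ be the measure of the set of $\sigma$ that are non-trivial on $K_\ell$ for all $\ell\in P$, divided by $\prod_{\ell\in P}a_\ell$. Then $\rho_P\to\rho(G)$ as $P$ increases, so it suffices to bound $\rho_P$.

Let $L$ be the compositum of the $K_q$ for $q\mid Q$ and the $K(\zeta_\ell)$ for $\ell\in P'$. The group $X=\Gal(L/K)$ is abelian, and $\PP$ and $\E$ refer to its uniform probability measure. For $q\mid Q$ let $\Theta_q\cong\mathbb F_q^{r_q}$ be the character group of $\Gal(K_q/K)$. For $\ell\in P'$ let $\chi_\ell$ be a faithful character of $\Gal(K(\zeta_\ell)/K)$. We view all of these as characters of $X$, and write $\Lambda$ for the group generated by the $\chi_\ell$. Define functions on $X$ by
$$
W_q(\sigma)=\frac{\one[\sigma|_{K_q}\ne1]}{a_q}\quad(q\mid Q),\qquad
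W_\ell(\sigma)=\frac{1-\ell^{-r_\ell}\one[\chi_\ell(\sigma)=1]}{a_\ell}\quad(\ell\in P').
$$
The next lemma expresses the known fact that the entanglements are abelian, compare~\cite{Lenstra} and~\cite[Section~4]{PS}.

\begin{lemma}\label{lem:average}
We have $\rho_P=\E\prod_{\ell\in P}W_\ell$.
\end{lemma}

\begin{proof}
Let $\ell\in P'$ and $g\in G\setminus K^{\times\ell}$. The polynomial $x^\ell-g$ is irreducible over $K$. A root of it in $L$ would generate a Galois extension of degree $\ell$, which forces $\zeta_\ell\in K$. So there is no such root, and $[LK_\ell:L]=\ell^{r_\ell}=[K_\ell:K(\zeta_\ell)]$ by Kummer theory. These degrees are pairwise coprime. Hence, given $\sigma|_L$, the events $\sigma|_{K_\ell}=1$ for $\ell\in P'$ are independent, with probabilities $\ell^{-r_\ell}\one[\chi_\ell(\sigma)=1]$.
\end{proof}

Since $\rho_P>0$, we may fix $\sigma_0\in X$ at which all the $W_\ell$ are positive. Call $\ell\in P'$ \emph{hard} if $r_\ell=0$, and \emph{soft} otherwise. If $\ell$ is hard, then $\chi_\ell(\sigma_0)\ne1$. If $\ell$ is soft, then everywhere on $X$ we have
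\begin{equation}\label{eq:soft}
W_\ell\ge\frac{1-1/\ell}{1-1/(\ell(\ell-1))}\ge\frac45\ge\phi_\ell .
\end{equation}
The \emph{power maps} $\sigma\mapsto\sigma^j$, with $j$ prime to $|X|$, preserve the kernel of every character. Given characters $\psi_q$ of distinct prime orders $q$, they permute transitively the cosets on which the $\psi_q$ take prescribed non-trivial values.

\subsection{Groups with prescribed local data}

\begin{lemma}\label{lem:construct}
Fix $K$ and $r$. For each $q\mid Q$ let $\Theta_q$ be an $\mathbb F_q$-space of characters of $\Gal(\overline K/K)$ of dimension at most $r$. Prescribe $r_\ell\in\{0,1\}$ for finitely many other primes. Then these data come from some torsion-free group $G$ of rank $r$.
\end{lemma}

\begin{proof}
Let $R$ be the product of the primes involved. By Kummer theory it suffices, for each $\ell\mid R$, to make the image of $G$ in $K^\times/K^{\times\ell}$ the span of given elements $\beta_{\ell,1},\dots,\beta_{\ell,r}\in K^\times$. Take distinct rational primes $p_1,\dots,p_r$ above which all these elements are units. The elements $p_i^R\prod_{\ell\mid R}\beta_{\ell,i}^{R/\ell}$ are multiplicatively independent and generate a suitable group.
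\end{proof}

\section{Complements of unions of cosets}

In this section $X$ is an arbitrary finite abelian group. We use two published results.

\begin{theorem}[{Lettl and Sun, a case of~\cite[Theorem~1.3]{LS}}]\label{thm:LS}
Write $|X|=p_1\cdots p_N$ with primes $p_i$. If a union of $k$ cosets of subgroups omits exactly one point of $X$, then $k\ge\sum_i(p_i-1)$.
\end{theorem}

\begin{theorem}[{Meshulam~\cite[Theorem~1.2]{Meshulam}}]\label{thm:M}
Let $a<a'$ be consecutive divisors of $e=|X|$, and let $a\le t\le a'$. A non-zero linear combination of at most $t$ characters of $X$ is non-zero at no fewer than $e(a+a'-t)/(aa')$ points.
\end{theorem}

We may say ``at most $t$'' here because the bound, as a function of $t\in[1,e]$, is decreasing.

\begin{lemma}\label{lem:chain}
Let $V$ be the complement of a union of $k$ cosets in $X$. Let $X=Y_0\supset\dots\supset Y_h$ be cosets meeting $V$, with each $p_i=|Y_{i-1}|/|Y_i|$ prime. Let $j_i$ be the number of translates of $Y_i$ in $Y_{i-1}$ that miss $V$. Then
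$$|V\cap Y_h|\ge2^{j_1+\dots+j_h-k}\,|Y_h|.$$
\end{lemma}

The case $h=0$ is a familiar consequence of the uncertainty principle.

\begin{proof}
Continue the chain down to a point $x\in V$, choosing at each step a translate with the least positive number of points of $V$. Take the $k$ given cosets and, for every $i$, the $p_i-1-j_i$ translates of $Y_i$ in $Y_{i-1}$ that meet $V$ and differ from $Y_i$. Their union is $X\setminus\{x\}$. By Theorem~\ref{thm:LS}, the sum of the $j_i$ over the whole chain is at most $k$. By our choices,
$$\frac{|V\cap Y_h|}{|Y_h|}\ge\prod_{i>h}\Bigl(1-\frac{j_i}{p_i}\Bigr).$$
It remains to note that $1-j/p\ge1/(j+1)\ge2^{-j}$ for integers $0\le j<p$.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $1\le t<e=|X|$, and let $a$ be the largest divisor of $e$ with $a\le t$. If a linear combination of at most $t$ characters is non-zero at exactly $v\ge1$ points, then $t(v-1)\ge e-a$.
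\end{lemma}

\begin{proof}
This is clear if $v\ge e/a$. Otherwise let $a'>t$ be the next divisor of $e$. Theorem~\ref{thm:M} gives $t\ge a+a'-vaa'/e$. Hence $v>e/a'$, so that $e/a'+1\le v\le e/a$. The concave function $(v-1)(a+a'-vaa'/e)$ equals $e-a$ at both ends of this interval.
\end{proof}

The next result says that dependent conditions are never worse than suitable independent ones, provided that they can be satisfied at all.

\begin{prop}\label{prop:key}
Let $\chi_1,\dots,\chi_k$ be characters of $X$, and let $e_i$ be the index of $\langle\chi_1,\dots,\chi_{i-1}\rangle$ in $\langle\chi_1,\dots,\chi_i\rangle$. Let $c_i\in\mathbb C^\times$, and suppose that
$$U=\{x\in X:\chi_i(x)\ne c_i\text{ for all }i\}$$
is not empty. Then there are integers $d_i\ge2$, each equal to $2$ or dividing $e_i$, such that
$$\prod_i d_i\ge\prod_i e_i\qquad\text{and}\qquad\frac{|U|}{|X|}\ge\prod_i\Bigl(1-\frac1{d_i}\Bigr).$$
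\end{prop}

\begin{proof}
Passing to a quotient, we may assume that the $\chi_i$ generate the dual of $X$. For a function $g$ on $X$, let $\|g\|$ be the number of its non-zero Fourier coefficients, and put $U_g=\{x\in U:g(x)\ne0\}$. We prove the following by induction on $k$: if $U_g\ne\emptyset$ and $R\ge\|g\|$ is real, then there are $d_i\ge2$, each equal to $2$ or dividing $e_i$, with
\begin{equation}\label{eq:induct}
R\prod_id_i\ge\prod_ie_i,\qquad\frac{|U_g|}{|X|}\ge\frac1R\prod_i\Bigl(1-\frac1{d_i}\Bigr).
\end{equation}
The proposition is the case $g=1$, $R=1$. The case $k=0$ is trivial.

Let $X'$ be the quotient of $X$ dual to $\langle\chi_1,\dots,\chi_{k-1}\rangle$, and let $U'\subset X'$ be defined by the first $k-1$ conditions. Put $e=e_k$ and $\xi=\chi_k/c_k$. The fibres of $X\to X'$ have $e$ points, and $\xi$ is injective on each of them. So a fibre over $U'$ has at most one point outside $U$. It suffices to find a function $h$ on $X'$, an allowed value $d=d_k$, and a real number $t_0\ge e/d$, such that
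\begin{equation}\label{eq:step}
\begin{gathered}
U'_h\ne\emptyset,\qquad\|h\|\le R/t_0,\\
\text{each fibre over $U'_h$ has at least $(e-e/d)/t_0$ points in $U_g$.}
\end{gathered}
\end{equation}
Indeed, \eqref{eq:induct} then follows from the induction hypothesis for $h$ and $R/t_0$. For $(d,t_0)=(2,e/2)$ the last condition asks for just one point.

Write $g=\sum_{j=0}^{e-1}g_j\xi^j$, with functions $g_j$ on $X'$ and $\sum_j\|g_j\|\le R$. Only the values of $g$ on $U$ matter, so we discard the $g_j$ that vanish on $U'$. Let $t\ge1$ be the number of those that remain.

Suppose first that $t=e$. Let $g_*$ be a coefficient with $\|g_*\|$ least, so that $\|g_*\|\le R/e$. As $\xi^e$ is a multiple of a character of $X'$, the function $h=g_*(\xi^e-1)$ on $X'$ has $\|h\|\le2R/e$. A fibre over $U'_h$ lies entirely in $U$, and $g$ is not identically zero on it. So if $U'_h\ne\emptyset$, then \eqref{eq:step} holds with $(d,t_0)=(2,e/2)$.

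If instead $U'_h=\emptyset$, then $g_*(1+\xi+\dots+\xi^{e-1})$ vanishes on $U$. We subtract it from $g$, which replaces $g_j$ by $g_j-g_*$, and we discard coefficients as before. The new value of $t$ satisfies $1\le t<e$. The sum of $\|g_j-g_*\|$ over the remaining indices is at most
$$R-(e-t)\|g_*\|+t\|g_*\|\le\max\{R,\,2tR/e\}.$$

Thus in all the cases left we have $1\le t<e$, and some remaining coefficient $h$ satisfies $\|h\|\le R/\min\{t,e/2\}$. On a fibre over $U'_h$, the function $g$ is a non-zero combination of at most $t$ characters of a group of order $e$. By Lemma~\ref{lem:fibre}, that fibre has at least $(e-a)/t>0$ points in $U_g$. So \eqref{eq:step} holds with $(d,t_0)=(e/a,t)$ if $t\le e/2$, and with $(d,t_0)=(2,e/2)$ otherwise.
\end{proof}

\section{The optimal lower bound in terms of ramification}

Let $B$ be an even square-free integer with $s$ prime divisors greater than $3$. Let $\ell_0$ be the least prime not dividing $6B$. Let $\ell_1<\ell_2$ be the two least primes that are $1\bmod3$ and do not divide $B$. Put $y_i=1/(\ell_i-2)$ and
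\begin{align*}
\eta&=\begin{cases}1&\text{if }3\nmid B,\\ \min\{(1-y_0)(1-y_1y_2),\ 1-y_1-2y_1y_2\}&\text{if }3\mid B,\end{cases}\\
\theta(B,r)&=\begin{cases}2/3&\text{if }s=0,\\ \min\bigl\{b_{\min(r,s+1)}(1-y_0),\ \tfrac45\,b_{\min(r,s)}\,\eta\bigr\}&\text{if }s\ge1.\end{cases}
\end{align*}
Since $y_0\le1/3$, $y_1\le1/5$ and $y_2\le1/11$, we have $1/4<\theta(B,r)\le4/5$.

\begin{theorem}\label{thm:B}
Let $K$ be a number field with invariant $B$, and let $G$ have rank $r$ and $\dens(G)\ne0$. Then
$$\frac{\dens(G)}{A_{\mathcal R}}\ge\theta(B,r)\prod_{\ell\mid B,\ \ell\ge5}\frac{\ell-1}{2(\ell-2)}.$$
For every $B$ and every $r$, equality holds for some $K$ and $G$.
\end{theorem}

\begin{proof}
Call a prime $\ell\ge5$ of $P'$ \emph{inner} if $\ell\mid B$, and \emph{outer} otherwise. For the prime $3$ there are four cases.
\begin{enumerate}
\item[(a)] It is hard. We call it inner.
\item[(b)] It is soft, and $3\nmid B$ or $s=0$. We call it outer.
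\item[(c)] It is soft, $3\mid B$ and $s\ge1$. We call it inner.
\item[(d)] It divides $Q$.
\end{enumerate}
Let $\Lambda_0$ be the group generated by the $\chi_\ell$ with $\ell$ inner, and call its elements inner characters. The field $K\cap\Q(\zeta_\ell:\ell\in P)$ lies in $\Q(\zeta_B)$. Hence $\chi_\ell$ has order $\ell-1$ for outer $\ell$, and
\begin{equation}\label{eq:direct}
\Lambda=\Lambda_0\times\prod_{\ell\text{ outer}}\langle\chi_\ell\rangle .
\end{equation}
Let $k$ be the number of hard inner primes. Then $k\le s+1$ in case (a), and $k\le s$ otherwise. Let $V\subset X$ be the set on which $\chi_\ell\ne1$ for these $k$ primes. For $q\mid Q$ and $\psi\in\Theta_q$ put $I_q(\psi)=\frac q{q-1}\one[\psi\ne1]$. Counting the characters that are non-trivial at a given point gives
\begin{equation}\label{eq:Wq}
W_q=\frac1{q^{r_q}a_q}\sum_{\psi\in\Theta_q}I_q(\psi).
\end{equation}

\emph{Step 1: choice of characters.}
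For $q\mid Q$ with $q\ge5$, fix $\psi_q\in\Theta_q$ with $\psi_q(\sigma_0)\neq1$.

Let $Z$ be the coset through $\sigma_0$ of the Sylow $2$-subgroup of $X$. Let $\Theta_2^0\subset\Theta_2$ be the subgroup of characters that are trivial on $V\cap Z$, and let $2^w$ be its order. As $\sigma_0\in V\cap Z$, we have $w<r_2$. If $Z\subset V$, then $w=0$. Otherwise the unique element of odd order in $Z$, being a power of every element of $Z$, lies outside $V$. Then $V\cap Z$ is a proper subset of the part of $Z$ killed by $\Theta_2^0$. Lemma~\ref{lem:chain}, applied in $Z$ with $h=0$, gives $2^{-k}<2^{-w}$. In either case
\begin{equation}\label{eq:w}
w+1\le\min\{r,\max(k,1)\}.
\end{equation}

Let $\psi_2$ be any element of $\Theta_2\setminus\Theta_2^0$. Some $\sigma_1\in V\cap Z$ has $\psi_2(\sigma_1)\ne1$, and $\sigma_1$ agrees with $\sigma_0$ on $K_q$ for all odd $q\mid Q$. So $\sigma_1$ lies in
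$$V_0=\{\sigma\in V:\psi_q(\sigma)\ne1\text{ whenever $q\ne3$ and $\psi_q$ is inner}\}.$$
In case (d), the characters in $\Theta_3$ that are trivial on $V_0$ therefore form a proper subgroup $\Theta_3^0$, depending on $\psi_2$. Let $\psi_3$ be any element of $\Theta_3\setminus\Theta_3^0$. In all cases, there is now a point of $V$ at which all the inner $\psi_q$ are non-trivial.

Put $u=4/3$ if we are in case (d) and $\Theta_3^0$ is non-trivial, and $u=1$ otherwise. We claim that
\begin{equation}\label{eq:claim}
\E\Bigl[\one_V\prod_{q\mid Q}I_q(\psi_q)\prod_{\ell\text{ outer}}W_\ell\Bigr]\ge2^{-k}\,u\,\eta^*\prod_{q\mid Q,\ q\ge5}\frac{q(q-2)}{(q-1)^2},
\end{equation}
where
$$\eta^*=\begin{cases}1-y_0&\text{in cases (a) and (c)},\\ \min\{1-y_0,4/5\}&\text{in case (b)},\\ \eta&\text{in case (d) with }s\ge1,\\ 5/6&\text{in case (d) with }s=0.\end{cases}$$
We prove this in Steps 2 and 3.

\emph{Step 2: the outer primes.}
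By~\eqref{eq:direct}, the product of the outer $W_\ell$ is the density of a probability measure $\PP^*$ on $X$. Under $\PP^*$ the inner characters keep their joint distribution, and the outer $\chi_\ell$ are independent of them and of one another. For outer $\ell$, every non-trivial power of $\chi_\ell$ has mean $-x_\ell$, where
$$x_\ell=\frac1{\ell^{r_\ell}(\ell-1)-1}.$$
Thus $x_\ell\le1/(\ell-2)$, and $x_3\le1/5$ if $3$ is outer. Write $\Pi(T)=\prod_{\ell\in T}(-x_\ell)$.

Call $\psi_q$ \emph{mixed} if it lies in $\Lambda\setminus\Lambda_0$. In that case let $\psi_q'$ be its component in $\Lambda_0$, and let $T_q\ne\emptyset$ be the set of outer primes at which its component is non-trivial. These primes are $1\bmod q$.

Suppose that $q$ is odd and $\psi_q$ is not inner. Then, conditionally on the values of the inner characters and of all the other $\psi_{q'}$,
\begin{equation}\label{eq:cond}
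\PP^*(\psi_q\ne1)\ge\frac{q-2}{q-1}.
\end{equation}
Indeed, if $\psi_q\notin\Lambda$, then $\psi_q$ is uniformly distributed even given $\Lambda$ and the other $\psi_{q'}$. If $\psi_q$ is mixed, pick $\ell\in T_q$. Condition also on the other $\chi_{\ell'}$ and on the prime-to-$q$ part of $\chi_\ell$. The $q$-part of $\chi_\ell$ takes $q^v$ values for some $v\ge1$. They are equally likely, except that one may be less likely, and $q^{v-1}$ of them give $\psi_q=1$. So $\psi_q=1$ has probability at most $q^{v-1}/(q^v-1)\le1/(q-1)$.

By~\eqref{eq:cond}, each factor $I_q(\psi_q)$ with $q\ge5$ and $\psi_q$ not inner may be removed from the left side of~\eqref{eq:claim} at the cost of a factor $q(q-2)/(q-1)^2<1$.

Next, we have $I_2(\psi_2)=1-\psi_2$ and $I_3(\psi_3)=1-\operatorname{Re}\psi_3$. Given the inner characters, the $\PP^*$-mean of the product of those of these two factors that are present and not inner is
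\begin{equation}\label{eq:D}
D=1+\varepsilon_2\Pi(T_2)+\varepsilon_3\Pi(T_3)\bigl(1+\varepsilon_2\Pi(T_2\setminus T_3)\bigr).
\end{equation}
Here $\varepsilon_q=-\operatorname{Re}\psi_q'$ if $\psi_q$ is mixed; otherwise $\varepsilon_q=0$ and $T_q=\emptyset$. Put $D_0=1+\varepsilon_2\Pi(T_2)$. We show that
\begin{equation}\label{eq:Dbounds}
D_0\ge\eta^*,\qquad D\ge\tfrac34D_0,\qquad D\ge\eta^*\ \text{ if }\varepsilon_3=-1 .
\end{equation}
The second inequality is~\eqref{eq:cond} for $q=3$. In case (d) with $s=0$ the group $\Lambda_0$ is trivial, so $\varepsilon_2,\varepsilon_3\in\{0,-1\}$. Then $D_0\ge1-\frac1{15}$ and $D\ge1-\frac1{15}-\frac2{55}>\frac56$. In the other cases the first inequality follows from the bounds on $x_\ell$. For the third, let $\varepsilon_3=-1$. If $|T_3|$ is odd, then $D\ge D_0$. If $|T_3|$ is even, then $0<\Pi(T_3)\le y_1y_2$. When $T_2\cap T_3=\emptyset$ this gives $D=D_0(1-\Pi(T_3))\ge(1-y_0)(1-y_1y_2)$. When $T_2\cap T_3\ne\emptyset$ we have $|\Pi(T_2)|\le y_1$, and so $D\ge1-y_1-2y_1y_2$.

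\emph{Step 3: the inner primes.}
To the last coset $Y$ of a chain as in Lemma~\ref{lem:chain} we give the \emph{mass} $2^{j_1+\dots+j_h-k}|Y|/|X|$. It is a lower bound for $\PP(V\cap Y)$. Suppose that we split $Y$ by a character of prime order $p$ that is not constant on it, and discard the $j$ parts that miss $V$. The remaining parts have equal mass, and the total mass is multiplied by $2^j(1-j/p)\ge1$. For $p=3$ and $j\in\{1,2\}$ this factor is $4/3$.

Start with the cosets on which the inner $\psi_q$ take prescribed non-trivial values. By Step 1 and the power maps, they all meet $V$. Their total mass is at least $2^{-k}\prod(1-1/q)$, where the product is over the inner $\psi_q$. This product cancels the corresponding factors $I_q(\psi_q)$.

If $u=4/3$, split these cosets by a non-trivial element of $\Theta_3^0$. It is not constant on any of them because $\psi_3\notin\Theta_3^0$, and it is trivial on $V_0$. So we gain the factor $u$. If $\psi_2$ is mixed, split further by $\psi_2'$. Then $\varepsilon_2$ is constant on each resulting coset $Y$.

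To prove~\eqref{eq:claim}, it remains to see that $\E[\one_{V\cap Y}D]$ is at least $\eta^*$ times the mass of $Y$. If there is no mixed $\psi_3$, then $D=D_0$ and we are done. Otherwise the power map that inverts the Sylow $3$-subgroup and fixes the other Sylow subgroups preserves $V\cap Y$. So the set of values of $\psi_3'$ on $V\cap Y$ is closed under complex conjugation. Split $Y$ by $\psi'_3$ and use~\eqref{eq:Dbounds}.
\begin{itemize}
\item If the only value is $1$, then $\varepsilon_3=-1$ and $D\ge\eta^*$.
\item If the values are $\zeta_3^{\pm1}$, we gain a factor $4/3$ in mass, and $D\ge\frac34\eta^*$.
\item If all three values occur, the three parts have equal mass, and the three values of $D$ have mean $D_0\ge\eta^*$.
\end{itemize}
This proves~\eqref{eq:claim}.

\emph{Step 4: the lower bound.}
In Lemma~\ref{lem:average} we use~\eqref{eq:soft} for the soft inner primes, and $W_q\ge(1-1/q)I_q(\psi_q)$ for $q\mid Q$, $q\ge5$. For $q=2$, and for $q=3$ in case (d), we use~\eqref{eq:Wq}, keeping only the characters allowed in Step 1. We then apply~\eqref{eq:claim} to each term.

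Each hard inner prime contributes $1/(2a_\ell)$, which is $\phi_\ell$ for $\ell\ge5$ and $1$ for $\ell=3$. Each soft inner prime contributes at least $\phi_\ell$. Each $q\mid Q$ with $q\ge5$ contributes $(q-2)/(q-1)\ge\phi_q$. The sums over $\psi_3$ and $\psi_2$ contribute, respectively,
$$u\,\frac{3^{r_3}-|\Theta_3^0|}{3^{r_3}-1/2}\ge\frac45\qquad\text{and}\qquad\frac{2^{r_2}-2^w}{2^{r_2}-1}\ge b_{w+1}.$$
Put $\Phi=\prod_{\ell\mid B,\,\ell\ge5}\phi_\ell$. We obtain $\rho_P\ge b_{w+1}\eta^*\Phi$ in cases (a) and (b), and $\rho_P\ge\frac45b_{w+1}\eta^*\Phi$ in cases (c) and (d). By~\eqref{eq:w}, each of these bounds is at least $\theta(B,r)\Phi$.

\emph{Step 5: equality.}
Let $K^+$ be the compositum of the fields $\Q(\zeta_\ell+\zeta_\ell^{-1})$ for $\ell\mid B$, $\ell\ge5$. We choose $G$ by Lemma~\ref{lem:construct}, making these primes and $\ell_0,\ell_1,\ell_2$ hard. For the fields below, the $k\ge1$ characters $\chi_\ell$ with $\ell$ inner are independent and quadratic. So $\PP(V)=2^{-k}$, and they all equal $-1$ on $V$.

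Put $j=\min(r,k)$. Let $\Theta_2$ be spanned by $j-1$ independent products of two of these characters, together with one mixed character $\psi_2$ for which $\psi_2'$ is one of these characters. On $V$ we then have $\varepsilon_2=1$ and $W_2=b_jI_2(\psi_2)$. We complete the choice in three ways, and compute $\rho(G)$ from~\eqref{eq:D}.
\begin{itemize}
\item Take $K=K^+$ if $3\nmid B$, and $K=K^+(\sqrt3)$ if $3\mid B$. Let $r_3=0$ and $T_2=\{\ell_0\}$. Then $k=s+1$ and $\rho(G)=b_j(1-y_0)\Phi$. For $s=0$ this is $2/3$.
\item If $s\ge1$ and $3\nmid B$, take $K=K^+$, $r_3=1$ and $T_2=\{3\}$. Then $k=s$ and $\rho(G)=\frac45b_j\Phi$.
\item If $s\ge1$ and $3\mid B$, take $K=K^+(\zeta_3)$. Let $\Theta_3=\langle\psi_3\rangle$ with $\psi_3'=1$ and $T_3=\{\ell_1,\ell_2\}$. Then $k=s$ and $\rho(G)=\frac45b_jD\Phi$. The choice $T_2=\{\ell_1\}$ gives $D=1-y_1-2y_1y_2$, which is $\eta$ if $\ell_0=\ell_1$. If $\ell_0\ne\ell_1$, the choice $T_2=\{\ell_0\}$ gives $D=(1-y_0)(1-y_1y_2)$.
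\end{itemize}
One of these values is $\theta(B,r)\Phi$.
\end{proof}

\section{Bounds in terms of the degree}

In this section $n$ is an integer with $[K_0:\Q]\le n$. Since $|\Lambda|=[K(\zeta_\ell:\ell\in P):K]$, we have
\begin{equation}\label{eq:degree}
\varphi(Q)\,\frac{\prod_{\ell\in P'}(\ell-1)}{|\Lambda|}=[K\cap\Q(\zeta_\ell:\ell\in P):\Q]\le n .
\end{equation}

\subsection{The upper bound}
Let $C(n)$ be the product of $(\ell-1)/(\ell-2)$ over the first $1+\lfloor\log_2n\rfloor$ odd primes. By Mertens' theorem, $C(n)\asymp\log\log n$ as $n\to\infty$.

\begin{theorem}\label{thm:upper}
We have $\dens(G)/A_{\mathcal R}\le C(n)$. For every $n$ and $r$, equality holds for some $G$ over a field of degree at most $n$.
\end{theorem}

\begin{proof}
Put $k=\lfloor\log_2n\rfloor$. Order $P'$ increasingly, and let $e_\ell$ be the indices attached to the $\chi_\ell$ as in Proposition~\ref{prop:key}. Then $e_\ell\mid\ell-1$ and $\prod e_\ell=|\Lambda|$. Call an odd prime of $P$ \emph{deficient} if it divides $Q$ or has $e_\ell<\ell-1$. By~\eqref{eq:degree}, at most $k$ primes are deficient.

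In Lemma~\ref{lem:average}, bound $W_q$ by $q(q-1)/(q^2-q-1)$ for $q\mid Q$. For $\ell\in P'$, the mean of $W_\ell$ given the earlier characters is $1$ if $e_\ell=\ell-1$, and is always at most $(\ell-1)/(\ell-2)$. For the first prime of $P'$ it is at most $1$. Thus the prime $2$ contributes at most $2$, a deficient prime at most $(\ell-1)/(\ell-2)$, and every other prime $1$.

If $3\nmid Q$, then $3$ is not deficient and the bound follows. If $3\mid Q$, then $3$ and $5$ together contribute at most $\frac65\cdot\frac{20}{19}<\frac43$, and at most $k-1$ larger primes are deficient. The bound follows again.

For equality, let $S$ be the set of the first $k+1$ odd primes, and put $\ell^*=(-1)^{(\ell-1)/2}\ell$. The field $K=\Q(\sqrt{-3\ell^*}:\ell\in S)$ has degree $2^k$ and $Q=2$. Make the primes of $S$ hard and take $\Theta_2=\langle\chi_3\rangle$. An automorphism that moves $\sqrt{-3}$ moves $\sqrt{\ell^*}$ for every $\ell\in S$. So the conditions at $S\cup\{2\}$ hold with probability $1/2=a_2$. The other primes are not deficient, and hence $\rho(G)=C(n)$.
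\end{proof}

\subsection{The lower bound}
Call a family $(m_\ell)_{\ell\ge3}$ \emph{admissible} if $m_3\in\{1,2\}$, if $m_\ell$ is a divisor of $\ell-1$ smaller than $\ell-1$ for $\ell\ge5$, and if almost all $m_\ell$ equal $1$. Put
$$f_3(1)=1,\qquad f_3(2)=\frac45,\qquad f_\ell(m)=\frac{\ell-1-m}{\ell-2}\quad(\ell\ge5),$$
and define
$$F(x)=\min\Bigl\{\prod_\ell f_\ell(m_\ell):\ (m_\ell)\text{ admissible},\ \prod_\ell m_\ell\le x\Bigr\}.$$
This is a finite computation: at most $\log_2x$ entries exceed $1$, and $f_\ell(m)$ increases with $\ell\ge5$ for fixed $m\ge2$.

The largest allowed value of $m_\ell$ is $M_3=2$, or $M_\ell=(\ell-1)/2$ for $\ell\ge5$, and $f_\ell(M_\ell)=\phi_\ell$. For $\ell\ge5$, the function $\log f_\ell(m)$ is concave in $\log m$. So for $\lambda>0$, all $\ell\ge3$ and all allowed $m$,
\begin{equation}\label{eq:H}
f_\ell(m)m^\lambda\ge H_\ell(\lambda):=\min\{1,\phi_\ell M_\ell^\lambda\}.
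\end{equation}
We write $H(\lambda)=\prod_{\ell\ge3}H_\ell(\lambda)$; almost all the factors are $1$.

\begin{lemma}\label{lem:F}
For each $x\ge2$ there is $\lambda>0$ with $x^{-\lambda}H(\lambda)\ge F(x)/2$. Moreover, $F(x)=2^{-(1+o(1))\log x/\log\log x}$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Order the odd primes by decreasing $\lambda_\ell=\log(1/\phi_\ell)/\log M_\ell$. For $\ell\ge5$ we have $1/\phi_\ell=2-1/M_\ell$, and $\log(2-e^{-z})$ is concave and vanishes at $z=0$. So $\lambda_\ell$ decreases to $0$, and our order is the usual one except for the position of $3$.

Let $S$ be the shortest initial segment with $\prod_{\ell\in S}M_\ell\ge x$. Let $y$ be its last element, and put $\lambda=\lambda_y$. Then $H(\lambda)=\prod_{\ell\in S}\phi_\ell M_\ell^\lambda$, and
$$F(x)\ge x^{-\lambda}H(\lambda)\ge\prod_{\ell\in S}\phi_\ell\ge\frac12\prod_{\ell\in S\setminus\{y\}}\phi_\ell\ge\frac{F(x)}2 .$$
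As $x\to\infty$, the prime number theorem gives $y\sim\log x$ and $|S|\sim\log x/\log\log x$. Since $\phi_\ell\to1/2$, the second assertion follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that $[K_0:\Q]\le n$ and $\dens(G)\ne0$. Then
$$\frac{\dens(G)}{A_{\mathcal R}}\ge\frac{F(2n)}{10},\qquad\text{and}\qquad\frac{\dens(G)}{A_{\mathcal R}}\ge b_rF(2n)\quad\text{if }Q=2.$$
For every $n$ and $r$, the ratio equals $F(2n)$ for some $G$ over a field of degree at most $n$ with $Q=2$. In particular, $F(2n)$ is the exact minimum for $r=1$ and $Q=2$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to an admissible family.}
For each $q\mid Q$ choose $\psi_q\in\Theta_q$ with $\psi_q(\sigma_0)\ne1$, and let $X_1$ be the intersection of their kernels. We have $W_q\ge\one[\psi_q\ne1]/a_q$. Using the power maps, we get
$$\rho_P\ge\prod_{q\mid Q}\frac{1-1/q}{a_q}\cdot\E\Bigl[\prod_{\ell\in P'}W_\ell\Bigm|\sigma_0X_1\Bigr].$$
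Order $P'$ with the hard primes first. Let $e_\ell\mid\ell-1$ be the indices attached to the restrictions of the $\chi_\ell$ to $X_1$. The kernel of restriction on $\Lambda$ has order dividing $Q$; let $Q'$ be the odd part of this order. By~\eqref{eq:degree}, the integer $\prod_{\ell\in P'}(\ell-1)/e_\ell$ is a multiple of $Q'$ and is at most $2nQ'/\varphi(Q)$.

Apply Proposition~\ref{prop:key} to $X_1$ and the hard primes, with $c_\ell=\chi_\ell(\sigma_0)^{-1}$. The set $U$ contains the identity. Put $m_\ell=(\ell-1)/d_\ell$, which is an allowed value because $\ell-1$ is even. As $(1-1/d_\ell)/a_\ell=f_\ell(m_\ell)$, the product of the hard $W_\ell$ has mean at least $\prod f_\ell(m_\ell)$ on $\sigma_0X_1$.

Now let $\ell$ be soft. If $e_\ell=1$, put $m_\ell=M_\ell$, so that $W_\ell\ge f_\ell(m_\ell)$ by~\eqref{eq:soft}. If $e_\ell\ge2$, put $m_\ell=(\ell-1)/e_\ell$. Given the earlier characters, $\chi_\ell$ is uniformly distributed on $e_\ell$ values. So the conditional mean of $W_\ell$ is at least
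$$\frac{1-\ell^{-r_\ell}/e_\ell}{1-\ell^{-r_\ell}/(\ell-1)}\ge\frac{1-1/e_\ell}{1-1/(\ell-1)}=f_\ell(m_\ell).$$
For every $\ell\in P'$, each odd prime dividing $(\ell-1)/e_\ell$ divides $m_\ell$. Setting $m_\ell=1$ for $\ell\notin P'$, we have an admissible family with
\begin{equation}\label{eq:family}
Q'\ \Big|\ \prod_\ell m_\ell,\qquad\prod_\ell m_\ell\le\frac{2nQ'}{\varphi(Q)},\qquad
\rho_P\ge b_r\prod_{q\mid(Q/2)}\Bigl(1-\frac1q\Bigr)\prod_{\ell\nmid Q}f_\ell(m_\ell).
\end{equation}
For $Q=2$ this gives $\rho_P\ge b_rF(2n)$.

\emph{Step 2: roots of unity of odd order.}
Take $\lambda$ from Lemma~\ref{lem:F} with $x=2n$, and write $h_\ell(m)=f_\ell(m)m^\lambda$. By~\eqref{eq:family},
$$(2n)^\lambda\rho_P\ge\frac12\prod_{q\mid(Q/2)}\frac{(q-1)^{1+\lambda}}q\ \prod_{q\mid Q'}q^{-\lambda}\ \prod_{\ell\nmid Q}h_\ell(m_\ell).$$
Each $q\mid Q'$ divides some $m_\ell$ with $\ell\ge7$. As $m_\ell\le(\ell-1)/2$, we have
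$$q^{-\lambda}h_\ell(m_\ell)\ge\frac q{2q-1}\,h_\ell(m_\ell/q).$$
For each such $q$ in turn we apply this inequality if $q/(2q-1)>q^{-\lambda}$. Then~\eqref{eq:H} gives
$$(2n)^\lambda\rho_P\ge\frac{H(\lambda)}2\prod_{q\mid(Q/2)}\gamma_q,\qquad
\gamma_q=\frac{(q-1)^{1+\lambda}}{q\,\phi_qM_q^\lambda}\max\Bigl\{q^{-\lambda},\frac q{2q-1}\Bigr\}.$$
We have $\gamma_3\ge\frac56\cdot\frac35=\frac12$. For $q\ge5$ the first factor of $\gamma_q$ is $2^{1+\lambda}(q-2)/q$. So $\gamma_q$, as a function of $\lambda$, is least when the two terms of the maximum agree. That is,
$$\gamma_q\ge\frac{2(q-2)}{2q-1}\,2^{\nu_q},\qquad\nu_q=\frac{\log(2-1/q)}{\log q}.$$
This gives $\gamma_5>0.85$ and $\gamma_7>0.95$. For $q\ge11$ we have $2^{\nu_q}\ge1+0.44/\log q\ge1+3/(2q-4)$, so $\gamma_q\ge1$. Hence $\prod\gamma_q>2/5$, and
$$\rho_P\ge\tfrac15(2n)^{-\lambda}H(\lambda)\ge\tfrac1{10}F(2n).$$

\emph{Step 3: the value $F(2n)$ is attained.}
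Let $(m_\ell)$ realise the minimum $F(2n)$. We first show that $\prod m_\ell$ is even. If not, then $m_3=m_5=m_{17}=1$, and we can improve the family by resetting an entry $m_\ell$ to $1$, as follows.
\begin{itemize}
\item If $m_\ell\ge9$, put $m_3=m_5=m_{17}=2$, using $\frac{112}{225}<\frac12<f_\ell(m_\ell)$.
\item If $m_\ell\in\{5,7\}$, put $m_3=m_5=2$, using $\frac8{15}<\frac7{13}\le f_\ell(m_\ell)$.
\item If $m_\ell=3$ and $\ell\ne7$, put $m_5=2$, using $\frac23<\frac9{11}\le f_\ell(m_\ell)$.
\end{itemize}
Two families remain. The trivial one has value $1>F(2)$. The one whose only non-trivial entry is $m_7=3$ requires $2n\ge4$, and it has value $3/5>F(4)$. So the product is even. Note also that $m_3=2$ implies $m_5=2$, since otherwise exchanging these two entries improves the family.

For $\ell\ge5$ let $N_\ell\subsetneq\Q(\zeta_\ell)$ be the subfield of degree $m_\ell$, and let $N$ be the compositum of these fields. Every subfield of $N$ has $Q=2$. We choose $G$ by Lemma~\ref{lem:construct}, making every $\ell\ge5$ with $m_\ell>1$ hard.

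If $m_3=1$, let $K\subset N$ have index $2$, and let $\psi$ be the quadratic character of $N/K$. Take $r_3=0$ and $\Theta_2=\langle\chi_3\psi\rangle$. The conditions at $2$ and $3$ say that $\chi_3=-1$ and $\psi=1$. This event has probability $1/4=a_2a_3$. Given it, the restrictions of $\sigma$ to the $\Q(\zeta_\ell)$, $\ell\ge5$, are independent and uniform in $\Gal(\Q(\zeta_\ell)/N_\ell)$. So each $W_\ell$ with $\ell\ge5$ contributes exactly $f_\ell(m_\ell)$.

If $m_3=m_5=2$, take $K=N$, $r_3=1$ and $\Theta_2=\langle\chi_3\chi_5\rangle$. Now the $\chi_\ell$ are independent, and $\chi_\ell$ has order $(\ell-1)/m_\ell$ for $\ell\ge5$. The conditions at $2$ and $5$ say that $\chi_5=-1$ and $\chi_3=1$, so
$$\E[W_2W_3W_5]=\tfrac14\cdot2\cdot\tfrac45\cdot\tfrac43=f_3(2)f_5(2).$$
Each $\ell\ge7$ contributes $f_\ell(m_\ell)$.

In both cases $[K:\Q]=\frac12\prod m_\ell\le n$ and $\rho(G)=F(2n)$.
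\end{proof}

\begin{example}\label{ex}
For $r=1$ and $[K:\Q]\le3$, the optimal bounds are $2/5\le\rho(G)\le8/3$. Indeed, the only such field with $Q\ne2$ is $\Q(\zeta_3)$, where Theorem~\ref{thm:B} gives $\rho(G)\ge2/3$.

Neither of the conditions $r=1$ and $Q=2$ can be dropped from the last sentence of Theorem~\ref{thm:lower}. Step~5 of the proof of Theorem~\ref{thm:B} gives a group of rank $2$ over $\Q(\sqrt5)$ with ratio $16/45<F(4)$. It also gives a cyclic group over the sextic field $\Q(\zeta_3,\zeta_7+\zeta_7^{-1})$ with ratio $\frac8{25}\cdot\frac{186}{187}<F(12)$.
\end{example}

\end{document}
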